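\documentclass[12pt]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\hGa}{\widehat{\mathbb G}_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathscr P}
\newcommand{\ES}{\mathsf S}
\newcommand{\et}{\textup{\'et}}
\newcommand{\pe}{\mathrm{pe}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fppf}{\mathrm{fppf}}
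\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ztr}{\Z_{\tr}}
\newcommand{\RG}{R\Gamma}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\iRHom}{\underline{\RHom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\Rlim}{Rlim}

\begin{document}
\title{Cartier Duality for Picard $n$-Stacks with Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cartier duality does not extend to the derived category of abelian sheaves, because finite group schemes and abelian schemes have nonzero higher extensions by $\Gm$. We show that these extensions disappear for sheaves with traces along families of zero-cycles, in the topology generated by \'etale and pro-cdh covers. Over any separated excellent scheme of finite dimension, $\iRHom(-,\Gm)$ is then an involution of the triangulated category generated by finite locally free group schemes, tori, lattices and abelian schemes. In characteristic zero, vector groups and their formal completions may be added. This gives Cartier duality for Picard $n$-stacks with traces for every $n$, with no prime inverted.
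\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $S$ be a scheme. Deligne \cite[XVIII, 1.4]{SGA4} identifies strictly commutative Picard stacks over $S$ with complexes of abelian sheaves in degrees $[-1,0]$, and Tatar \cite{Tatar} treats Picard 2-stacks and complexes in degrees $[-2,0]$. Accordingly, by a Picard $n$-stack we mean a complex $K$ in degrees $[-n,0]$. Its Cartier dual is $\tau^{\le0}\iRHom(K,\Gm[n])$. The starting point for computing it is the pair of classical formulas
\[
\underline{\Hom}(G,\Gm)=G^D,\qquad \underline{\Ext}^1(A,\Gm)=A^\vee ,
\]
where $G$ is a finite locally free commutative group scheme and $A$ is an abelian scheme. To obtain a duality for all $n$, one needs all the other $\underline{\Ext}$ sheaves to vanish. They do not.

\begin{theorem*}[Breen \cite{Breen2}]
Over a separably closed field $k$ of characteristic $2$, the fppf group $\Ext^2(\alpha_2,\Gm)$ is nonzero.
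\end{theorem*}

A duality would identify this group with $\Ext^2(\Z,\alpha_2)=H^2(k,\alpha_2)=0$. So Cartier duality cannot extend to any full triangulated subcategory of the derived category of fppf sheaves that contains $\Z$, $\Gm$ and $\alpha_2$. There is a second obstruction, present even in characteristic zero. As Gabber observed, $\underline{\Ext}^1(\Ga,\Gm)$ has nonzero sections over singular schemes \cite{RR}.

In this paper we remove both obstructions in all degrees. The first comes from forgetting structure. The sum $G^d\to G$ of a commutative group scheme factors through the \emph{scheme} $\Sym^dG$, and this is more than factoring through the quotient sheaf. Equivalently, points of $G$ have traces along families of zero-cycles. We take such traces as part of the data of a sheaf. From now on $S$ is a separated excellent noetherian scheme of finite dimension.

\begin{introthm}\label{thm:intro1}
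Let $\Ext^i_{\tr}$ denote extension groups of \'etale sheaves with traces over $S$.
\begin{enumerate}
\item For every finite locally free commutative group scheme $G$ and every $i$,
\[\Ext^i_{\tr}(G,\Gm)\simeq H^i_{\fppf}(S,G^D).\]
\item Suppose that $S_{\red}$ is regular. For every abelian scheme $A$, torus $H$, and $i$,
\[\Ext^i_{\tr}(A,\Gm)\simeq H^{i-1}_{\et}(S,A^\vee),\qquad \Ext^i_{\tr}(H,\Gm)\simeq H^i_{\et}(S,X^*(H)).\]
\end{enumerate}
\end{introthm}

Over a singular base we show that the error in the second statement consists of $\Q$-vector spaces, and that it vanishes locally for the \emph{pro-eh topology}. This is the topology generated by \'etale covers and by the pro-cdh covers of Kelly and Saito \cite{KS}.

Call \emph{elementary} the finite locally free commutative group schemes, tori, lattices and abelian schemes over $S$. If $S$ is a $\Q$-scheme, include also vector groups and their formal completions at zero. An elementary group $G$ defines a complex of presheaves with traces $\ob G$, which computes fppf cohomology if $G$ is finite and pro-eh cohomology otherwise. Let $\cP(S)$ be the thick subcategory generated by the $\ob G$. It contains Deligne's 1-motives and, over a field of characteristic zero, Laumon's.

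\begin{introthm}\label{thm:intro2}
The functor $D=\iRHom_{\tr}(-,\ob\Gm)$ preserves $\cP(S)$, and the canonical map $K\to DDK$ is an isomorphism for every $K$ in $\cP(S)$. One has $D\ob A=\ob{A^\vee}[-1]$ for abelian schemes and $D\ob G=\ob{G^D}$ for the other elementary groups.
\end{introthm}

Cartier duality for Picard $n$-stacks with traces follows for every $n$ (Corollary \ref{cor:stacks}).

To our knowledge, earlier results of this kind either bound the degree or invert the residue characteristics. For $n=1$, duality is studied by Brochard \cite{Brochard} and by Dhillon and Nasserden \cite{DN}. Breen \cite{Breen3} proves vanishing in a range of degrees that depends on the residue characteristics. Ribeiro and Rosengarten \cite{RR} prove that $\underline{\Ext}^2(A,\Gm)=0$ over any base, and note that $\underline{\Ext}^3(A,\Gm)$ can be nonzero. Over a perfect field, Orgogozo \cite{Orgogozo} and Barbieri-Viale and Kahn \cite{BVK} embed the derived category of 1-motives in Voevodsky's motives, rationally and after inverting $p$ respectively. Cartier duality becomes an internal Hom there. Their setting is homotopy invariant and does not see the groups responsible for Breen's class. The categorical dualities of \cite{AM,RC} compare categories of sheaves, which is a different question.

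The traces we use are those of Deligne \cite[XVII, 6.3]{SGA4}, with the families of zero-cycles of Rydh \cite{Rydh}. Their organization into sheaves follows Voevodsky \cite{MVW}, and the weight argument is Breen's \cite{Breen1}. We also rely on results on flat, prismatic and motivic cohomology from \cite{CS,BL,ALB,Bouis1,Bouis2}, which we state where they are used.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls the pro-cdh topology, zero-cycles and the Breen--Deligne resolution.

Section \ref{sec:traces} introduces sheaves with traces and resolves a group scheme by its iterated symmetric powers.

Section \ref{sec:finite} computes the dual of a finite group scheme. Over a field the resolution consists of formal groups and can be dualized. A finiteness property of the cotangent complex lets us spread this out over $S$.

Section \ref{sec:smooth} treats abelian schemes, $\Gm$ and $\Ga$. Its main step is a bound on the exponent of Breen's extensions of $A[n]$ that does not depend on $n$.

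Section \ref{sec:main} passes to the pro-eh topology and proves Theorem \ref{thm:intro2}. The Appendix proves a descent statement for symmetric powers.

\section{Preliminaries}\label{sec:prelim}

All group schemes are commutative. We write $\ES$ for the category of separated $S$-schemes of finite type, and products are taken over $S$. An object of $\ES$ is \emph{admissible} if it is flat over $S$ and every finite subset of a fibre lies in an affine open set. Flat objects that are affine over $S$ are admissible, and so are abelian schemes \cite[I.1.9--1.10]{FC}. If $Y$ is admissible and $\Pi\subset\mathfrak S_d$ is a subgroup, then $Y^d/\Pi$ is admissible and its formation commutes with base change. Indeed, flat modules are filtered colimits of free ones, and the tensor powers of a free module are permutation modules.

For a complex $K$, we write $K/n$ for the cone of multiplication by $n$. We call $K$ \emph{rational} if its cohomology groups are $\Q$-vector spaces, that is, if $K/n=0$ for all $n\geq1$. A complex of presheaves $F$ is \emph{nil-invariant} if $F(T)\to F(T_{\red})$ is always a quasi-isomorphism. The value of $F$ on an infinite disjoint union is defined as a product. Its value on a ring $R$ over $S$ is the colimit of the $F(T)$ over the maps $\Spec R\to T$ with $T\in\ES$.

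\subsection{The Pro-eh Topology}
The pro-cdh topology is generated by Nisnevich covers and by the families $\{Y\to X\}\cup\{Z_m\to X\}_{m\ge0}$. Here $Y\to X$ is proper and is an isomorphism outside a closed subscheme $Z$, and the $Z_m$ are the infinitesimal neighbourhoods of $Z$. By \cite{KS} this topology has enough points, and its local rings are the rings
\[R=V\times_LB,\]
where $V$ is a henselian valuation ring with fraction field $L$, and $B$ is a zero-dimensional local ring with residue field $L$. The strict henselization of such a ring has the same form.

We denote the pro-eh topology by $\pe$. A \emph{$\pe$-point} is a ring $V\times_LB$ as above with $V$ strictly henselian. These points form a conservative family. Indeed, suppose that a section of an abelian presheaf vanishes at all of them. Then the sieve on which it vanishes \'etale locally contains every pro-cdh point, so it is a covering sieve.

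\subsection{Zero-Cycles}
Let $T$ be an $S$-scheme and $Y\in\ES$. A \emph{cycle of degree $d$} on $Y$ over $T$ is given by a closed subscheme $Z\subset Y\times T$, finite over $T$, and a multiplicative polynomial law of degree $d$ from $\cO_Z$ to $\cO_T$. Such a law is a compatible family of multiplicative maps $\cO(Z_{T'})\to\cO(T')$, for $T'$ affine over $T$, that send a scalar $a$ to $a^d$. Enlarging $Z$ does not change the cycle. Cycles are added by multiplying the laws, and the degree is allowed to be locally constant. Cycles pull back in $T$ and push forward in $Y$. The basic example is the norm of a finite locally free $Z\to T$.

By \cite{Rydh}, the cycles of degree $d$ are represented by a separated algebraic space $\Gamma^d(Y)$ of finite type over $S$. The sum of points $Y^d\to\Gamma^d(Y)$ is finite and surjective. If $Y$ is admissible, then $\Gamma^d(Y)=\Sym^dY$.

\subsection{The Breen--Deligne Resolution}
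An abelian group $P$ has a functorial resolution $\cdots\to\Z[P^2]\to\Z[P]\to P$ whose terms are finite sums of groups $\Z[P^r]$ \cite[Lecture IV]{Scholze}. Its differentials are integral combinations of integer matrices. These terms are projective functors of $P$, so the scalar matrix $[2]$ is naturally homotopic to multiplication by $2$.

Let $r\mapsto\Psi(r)$ be a family of abelian groups or complexes that is contravariant for integer matrices. The resolution gives a cochain complex $\BD(\Psi)$. If $G\in\ES$ is a group scheme and $F$ is a bounded below complex of presheaves, then $\RHom(G,F)=\BD(r\mapsto F(G^r))$. Hence there is a spectral sequence
\begin{equation}\label{eq:BD}
E_2^{s,t}=H^s\BD\bigl(r\mapsto H^tF(G^r)\bigr)\ \Longrightarrow\ \Ext^{s+t}(G,F).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $\Psi$ take values in abelian groups.
\begin{enumerate}
\item If $[2]$ acts on $\Psi$ by $2^t$, then $2^t-2$ kills $H^*\BD(\Psi)$.
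\item If $\Psi$ is additive, then $H^0\BD(\Psi)=\Psi(1)$, and for $s>0$ the group $H^s\BD(\Psi)$ is killed by a positive integer that depends only on $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the homotopy. In the second, $\BD(\Psi)=\Hom(B_\bullet,\Psi(1))$ for a fixed complex $B_\bullet$ of finitely generated free abelian groups, with $B_0=\Z$ and first differential zero. It suffices to show that $H_s(B_\bullet)\otimes\Q=0$ for $s>0$. Apply the resolution to the simplicial group $K(\Z,1)$. This gives a spectral sequence from $H^s\BD(r\mapsto\bigwedge^t\Q^r)$ to $\Ext^{s+t}(\Z[1],\Q)$. Only the row $t=1$ is nonzero, by the first statement, and the abutment is concentrated in degree $1$.
\end{proof}

\section{Sheaves with Traces}\label{sec:traces}

In this section we set up the category in which duality will hold, and we give a formula for its extension groups.

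\subsection{Definition}
Let $\mathrm{Cor}(T,Y)$ be the group completion of the monoid of cycles on $Y$ over $T$. Suppose we are given a cycle on $Y$ over $T$ carried by $Z$, and a cycle on $X$ over $Y$. We pull the second back to $Z$, compose the two laws and push forward to $X$. This composition is associative and biadditive. We obtain an additive category $\mathrm{Cor}$ that receives a functor from $\ES$.

The product of schemes makes $\mathrm{Cor}$ symmetric monoidal. The only point to check is that the two ways of forming the external product of two laws agree. After embedding the carriers in affine spaces, it suffices to check this for the universal cycles over $\Sym^d\mathbb A^a\times\Sym^e\mathbb A^b$. We may then pull back to $(\mathbb A^a)^d\times(\mathbb A^b)^e$, where both products are the sum of the $de$ pairs of points.

\begin{definition}
A \emph{presheaf with traces} is an additive contravariant functor from $\mathrm{Cor}$ to abelian groups. It is a \emph{sheaf with traces} if its restriction to $\ES$ is a sheaf. We put $\Ztr(Y)=\mathrm{Cor}(-,Y)$.
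\end{definition}

The $\Ztr(Y)$ are projective generators. The derived category of presheaves with traces is closed symmetric monoidal, with $\Ztr(X)\otimes\Ztr(Y)=\Ztr(X\times Y)$ and
\[\iRHom_{\tr}(K,F)(T)=\RHom_{\tr}(K,F(-\times T)).\]
This complex is also the $\RHom_{\tr}$, over the base $T$, of the restrictions of $K$ and $F$. It is enough to check this for $K=\Ztr(X)$, where it is clear.

\begin{lemma}\label{lem:unique}
An admissible group scheme $G$ has a unique structure of presheaf with traces. Homomorphisms of admissible group schemes respect it.
\end{lemma}

\begin{proof}
Let $c$ be a cycle of degree $d$ on $Y$ over $T$, and let $g\in G(Y)$. The sum $G^d\to G$ factors uniquely through $\Sym^dG$, and we define $c^*g$ as the composite of $g_*c:T\to\Sym^dG$ with $\Sym^dG\to G$. The axioms are equalities of morphisms out of quotients $G^d/\Pi$, and they hold on $G^d$. Conversely, any trace structure is determined by the traces of $\mathrm{id}_G$ along the universal cycles. These are morphisms $\Sym^dG\to G$ that restrict to the sum on $G^d$.
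\end{proof}

For $\Gm$, the trace along a cycle is the law itself.

\subsection{Sheafification}

\begin{lemma}\label{lem:cech}
Let $\sigma$ be $\et$ or $\pe$. Let $U\to Y$ be the disjoint union of a $\sigma$-covering family, with \v Cech nerve $U_\bullet$. Then $\Ztr(U_\bullet)\to\Ztr(Y)$ is a resolution after $\sigma$-sheafification.
\end{lemma}

\begin{proof}
Let $\sigma=\et$, and let $R$ be strictly henselian. The augmented complex at $R$ is the filtered colimit, over the closed $Z\subset Y_R$ finite over $R$, of the complexes of cycles on $U_\bullet\times_YZ$. Each $Z$ is a finite union of strictly henselian local schemes, so $Z\to Y$ lifts to $U$. The lift gives a contraction.

Let $\sigma=\pe$, and let $R=V\times_LB$ be a $\pe$-point. If $L'/L$ is finite, the integral closure $V'$ of $V$ in $L'$ is a strictly henselian valuation ring. Call a closed point of $Y_L$ with residue field $L'$ \emph{integral} if $\Spec L'\to Y$ extends to $\Spec V'$. Using an affine \'etale chart, we see that
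\[\Gamma^d(Y)(R)=\Gamma^d(Y)(V)\times_{\Gamma^d(Y)(L)}\Gamma^d(Y)(B).\]
Since $Y^d\to\Gamma^d(Y)$ is finite and surjective, the cycles over $R$ are exactly the cycles over $B$ whose support consists of integral points. The same holds for each $U_m$.

The augmented complex at $R$ is therefore a filtered colimit, over the closed $Z\subset Y_B$ that are finite over $B$ and have only integral points, of the complexes of cycles on $U_\bullet\times_YZ$ with integral support. Let $\Spec B'$ be a component of $Z$, with residue field $L'$. Its map to $Y$ extends to $V'\times_{L'}B'$. This ring is again a $\pe$-point, so the map lifts to $U$. These lifts give an extra degeneracy on $U_\bullet\times_YZ$ that preserves integral points, and hence a contraction.
\end{proof}

The usual consequences follow formally, as in \cite[Lecture 6]{MVW}. Sheafification preserves traces, and injective $\sigma$-sheaves with traces are acyclic. So for a bounded below complex $K$ with traces, the complex
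\[K^\sigma:\ T\longmapsto\RG_\sigma(T,K)\]
has traces. If $F$ is bounded below and satisfies $\sigma$-descent, then $\iRHom_{\tr}(K^\sigma,F)=\iRHom_{\tr}(K,F)$. This complex satisfies $\sigma$-descent and computes extensions in $\sigma$-sheaves with traces. We put
\[D^{\et}K=\iRHom_{\tr}(K,\Gm^{\et}),\qquad DK=\iRHom_{\tr}(K,\Gm^{\pe}).\]

\subsection{The Resolution by Symmetric Powers}
On disjoint unions of admissible schemes, $MY=\coprod_{d\ge1}\Sym^dY$ is a monad. The iterate $M^kY$ is a disjoint union of schemes $Y^d/\Pi$, where $\Pi$ is built from symmetric groups by products and wreath products. We call $d$ the \emph{total degree} of such a summand. For each $k$ there are finitely many summands of each total degree. An admissible group scheme is an $M$-algebra.

\begin{proposition}\label{prop:bar}
Let $G$ be an admissible group scheme. The bar construction gives a projective resolution $\Ztr(M^\bullet G)\to G$ of presheaves with traces. Consequently, for $F$ bounded below,
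\begin{equation}\label{eq:bar}
\iRHom_{\tr}(G,F)(T)=\Tot F(M^\bullet G\times T).
\end{equation}
\end{proposition}

\begin{proof}
The simplicial maps of $M^{\bullet+1}G$ are maps of free $M$-algebras, so they are given by cycles. The augmentation $M^{\bullet+1}G\to G$ has an extra degeneracy. Let $T$ be connected and adjoin a new neutral element. Then the simplicial commutative monoid $P_\bullet=(M^{\bullet+1}G)(T)\sqcup\{0\}$ is weakly equivalent to the discrete monoid $G(T)\sqcup\{0\}$. For every commutative monoid $P$, the map of classifying spaces $BP\to BP^{\mathrm{gp}}$ is a weak equivalence. Applying this in each degree shows that $P_\bullet^{\mathrm{gp}}\to G(T)$ is a weak equivalence. Finally, $P_k^{\mathrm{gp}}=\Ztr(M^kG)(T)$.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $G$ be an admissible group scheme and $F$ a bounded below rational complex with traces. Then $\iRHom_{\tr}(G,F)\to\iRHom(G,F)$ is an isomorphism.
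\end{lemma}

\begin{proof}
Let $M_0$ be the free commutative semigroup monad on presheaves of sets. The preceding proof shows that $\Z[M_0^\bullet G]$ is a resolution of the abelian presheaf $G$, and it maps to $\Ztr(M^\bullet G)$. The summand $G^d/\Pi$ contributes $F(G^d)^\Pi$ to $\RHom(G,F)$, and $F(G^d/\Pi)$ to \eqref{eq:bar}.

Put $X=G^d$. The map $x\mapsto\sum_{\pi\in\Pi}[\pi x]$ descends to a cycle on $X$ over $X/\Pi$. Its two composites with the projection $X\to X/\Pi$ are $\sum\pi$ and $|\Pi|$. Hence $F(X/\Pi)=F(X)^\Pi$. The same argument applies to $F(-\times T)$.
\end{proof}

Our topologies do not contain all finite flat covers. The following statement takes their place. It is proved in the Appendix.

\begin{proposition}\label{prop:flat}
Let $0\to G'\to G\to G''\to0$ be an fppf exact sequence of admissible group schemes, with $G'$ finite locally free. Then $D^{\et}G''\to D^{\et}G\to D^{\et}G'$ is a fibre sequence. Equivalently, $D^{\et}$ kills the presheaf cokernel of $G\to G''$.
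\end{proposition}

\section{The Dual of a Finite Group Scheme}\label{sec:finite}

Fix a finite locally free group scheme $G$. In this section we prove that $D^{\et}G$ computes the flat cohomology of $G^D$.

\subsection{A Tower of Complexes of Smooth Groups}
For $X$ finite locally free over $S$, the presheaf $\underline{\Hom}_{\tr}(\Ztr(X),\Gm)$ is the smooth affine group scheme $U_X=\mathrm{Res}_{X/S}\Gm$.

\begin{lemma}\label{lem:characters}
The group $\Ztr(X)(T)$ is the group of characters of $U_X$ over $T$.
\end{lemma}

\begin{proof}
Let $T$ be affine and connected. A law is a polynomial function on the vector bundle $\cO(X)$. The group $U_X$ is the schematically dense open set on which the norm $\nu$ is invertible, so cycles inject into characters. Any character has the form $P/\nu^r$ with $P$ a polynomial. By density $P$ is multiplicative. Its restriction to scalars is a character of $\Gm$ that extends to $\mathbb A^1$. Thus $P$ is a cycle.
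\end{proof}

The face maps of $\Ztr(M^\bullet G)$ do not increase the total degree. For $N\ge1$, let $U^k_N$ be the group $U_X$, where $X$ is the part of $M^kG$ of total degree at most $N$. Finite morphisms have no higher direct images in the \'etale topology, so \eqref{eq:bar} gives
\begin{equation}\label{eq:tower}
D^{\et}G=\Rlim_N\,(U_N^\bullet)^{\et}.
\end{equation}
We have $G^D\subset U_G=U_N^0$. The quotient $Q=U_G/G^D$ is smooth and affine; this is B\'egueri's resolution \cite{Begueri}. We define
\[\ob{G^D}=[U_G\to Q]^{\et},\]
with $U_G$ in degree $0$. Flat and \'etale cohomology agree for smooth groups \cite[III, 11.7]{Brauer}, so the underlying complex of $\ob{G^D}$ is $\RG_{\fppf}(-,G^D)$.

The differential $U_N^0\to U^1_N$ kills $G^D$. It therefore induces a map $[U_G\to Q]\to U_N^\bullet$, whose cone is quasi-isomorphic to
\[K_N=[\,Q\to U^1_N\to U^2_N\to\cdots\,],\]
with $Q$ in degree $0$. We will show that the tower $(K_N)$ is pro-acyclic.

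\begin{lemma}\label{lem:field}
Suppose that $S=\Spec\kappa$ for a field $\kappa$. For each $j$, the tower of fppf cohomology sheaves $\mathcal H^j(K_N)$ is pro-zero. Moreover, $\lim_N\Lie K_N$ is acyclic.
\end{lemma}

\begin{proof}
Cartier duality is an anti-equivalence between affine group schemes and formal groups over $\kappa$. By Lemma \ref{lem:characters}, the dual of $U^k=\lim_NU^k_N$ is the functor $\Ztr(M^kG)$ on finite $\kappa$-schemes. By Proposition \ref{prop:bar}, these formal groups form a resolution of $G$, even on points. Therefore
\[0\to G^D\to U^0\to U^1\to\cdots\]
is an exact sequence of affine group schemes, and $\lim_NK_N$ is acyclic. Cofiltered limits of affine group schemes are exact, so $\lim_N\mathcal H^j(K_N)=0$. Each $\mathcal H^j(K_N)$ is of finite type, so the tower is pro-zero.

It follows that $\Rlim_N\RG_{\fppf}(T,K_N)=0$ for $T=\Spec\kappa[\epsilon]$ and for $T=\Spec\kappa$. The fibre of the map between these two complexes is $\lim_N\Lie K_N$.
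\end{proof}

\begin{lemma}\label{lem:lie}
Let $S$ be arbitrary. For each $j$ there is an $N(j)$ such that, for $N\ge N(j)$, the complex $\Lie K_N$ is exact in degree $j$ on every fibre.
\end{lemma}

\begin{proof}
Work over a residue field $\kappa$. Put $E=\cO(G)^\vee$ and $\mathbf S=\bigoplus_{d\ge1}\Sym^d$. Then $\Lie U_N^k$ is dual to the part of $\mathbf S^{\circ k}E$ of total degree at most $N$.

Consider the associated graded of the complex $\mathbf S^{\circ\bullet}E$ for the total degree. The inner faces preserve the degree and are the multiplications of the monad $\mathbf S$. The first face lowers the degree except on the summands where the outermost symmetric power is $\Sym^1$. The last face lowers it except where all the innermost powers are $\Sym^1$. So the associated graded is the complex of indecomposables of the standard free resolution $\mathbf S^{\circ(\bullet+1)}E$ of the algebra $E$ with zero multiplication.

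This graded complex is obtained by base change from the same complex for the $\Z$-module $\Z^e$, where $e=\dim E$. The latter computes $\mathbb L_{B/\Z}\otimes_B\Z$ for the square-zero extension $B=\Z\oplus\Z^e$. Its homology groups are finitely generated, because $B$ is of finite type over $\Z$ \cite[II.2.3.7]{Illusie}. Hence only finitely many total degrees contribute to the homology in degrees at most $j+1$. The bound depends only on $e$ and $j$, and $e$ is bounded on $S$.

For $N$ beyond this bound, the kernel of the surjection $\lim_{N'}\Lie K_{N'}\to\Lie K_N$ has no cohomology in degrees at most $j+1$. We conclude by Lemma \ref{lem:field}.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $H'\xrightarrow{d}H\to H''$ be a complex of smooth group schemes in $\ES$ whose complex of Lie algebras is exact on every fibre. Then $H'\to Z=\ker(H\to H'')$ is smooth.
\end{lemma}

\begin{proof}
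Let $R\to R_0$ be a small extension of Artin local rings, with kernel $I$. Suppose that $z\in Z(R)$ reduces to $dx_0$ with $x_0\in H'(R_0)$. Lift $x_0$ to $x\in H'(R)$. Then $z-dx$ is a cocycle in $\Lie H\otimes I$. It is therefore a coboundary, and we can correct $x$ so that $dx=z$.
\end{proof}

\subsection{Computation of the Dual}

\begin{theorem}\label{thm:finite}
The map $\ob{G^D}\to D^{\et}G$ is an isomorphism.
\end{theorem}

\begin{proof}
Fix $j$ and $N\ge N(j)$. Let $Z_N\subset K_N^j$ be the group scheme of cocycles. By Lemmas \ref{lem:lie} and \ref{lem:smooth}, the map $K^{j-1}_N\to Z_N$ is smooth. Its image $B_N$ is thus open, and $K_N^{j-1}\to B_N$ is a surjection of \'etale sheaves.

For $N'\ge N$, let $S_{N'}\subset S$ be the set of points over which $Z_{N'}\to Z_N$ does not land in $B_N$. These sets are constructible and decreasing. Their intersection is empty by Lemma \ref{lem:field}, so one of them is empty. For that $N'$, the map $K_{N'}\to K_N$ is zero on \'etale cohomology sheaves in degree $j$.

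The complexes $K_N$ lie in nonnegative degrees. It follows that the towers $H^i_{\et}(T,K_N)$ are pro-zero for all $i$ and $T$. Hence $\Rlim_NK_N^{\et}=0$, and the theorem follows from \eqref{eq:tower}.
\end{proof}

This proves the first part of Theorem \ref{thm:intro1}.

\section{The Dual of an Abelian Scheme or a Torus}\label{sec:smooth}

In this section $G$ is an abelian scheme $A$, or $\Gm$, or, if $S$ is a $\Q$-scheme, $\Ga$. An extension of $G$ by $\Gm$ is an admissible group scheme. By Lemma \ref{lem:unique}, the cohomology of $D^{\et}G$ in degrees $0$ and $1$ therefore consists of the usual homomorphisms and extensions. Let $G^\vee$ be $A^\vee[-1]$, $\Z$ or $\hGa$ respectively. It is the lowest cohomology presheaf of $D^{\et}G$; for $A$ this is the Barsotti--Weil formula (see \cite{RR}). We compare the two cones
\[
C=\cone\bigl((G^\vee)^{\et}\to D^{\et}G\bigr),\qquad
C'=\cone\bigl((G^\vee)^{\et}\to\iRHom(G,\Gm^{\et})\bigr).
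\]
The second is formed without traces and contains Breen's classes. Call a bounded below complex \emph{negligible} if each of its cohomology groups is killed by some positive integer.

\subsection{Extensions without Traces}

\begin{lemma}\label{lem:nil}
Let $T$ be affine, and let $T_0\subset T$ be defined by an ideal $I$ of square zero. The fibre of $C'(T)\to C'(T_0)$ is negligible.
\end{lemma}

\begin{proof}
The fibre of $\RHom_T(G,\Gm)\to\RHom_{T_0}(G,\Gm)$ is $\RHom_T(G,\cO\otimes I)$. We compare it with the corresponding fibre for $(G^\vee)^{\et}$.

For $G=A$, put $\mathfrak l=\Lie A^\vee$. The fibre for $(G^\vee)^{\et}$ is $\mathfrak l\otimes I[-1]$. We have $H^t(A^r_T,\cO\otimes I)=\bigwedge^t(\mathfrak l^{\oplus r})\otimes I$. By \eqref{eq:BD} and Lemma \ref{lem:weights}, the map $\mathfrak l\otimes I\to\Ext^1(A,\cO\otimes I)$ is an isomorphism and the other $\Ext$ groups have finite exponent.

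For $G=\Ga$, decompose $\cO(\Ga^r)$ by degree. Since we are over $\Q$, Lemma \ref{lem:weights} gives $\RHom(\Ga,\cO\otimes I)=I$. This is the fibre for $\hGa$.

For $G=\Gm$, the fibre for $\Z^{\et}$ is zero. For a split torus $H$, the stacks $B^mH$ with $m\ge1$ have the same quasi-coherent cohomology as the base. This holds for $m=1$ by linear reductivity, and for larger $m$ by descent. Hence the spectrum of maps of sheaves of spectra from $\Gm$ to $\cO\otimes I$ is zero. The same is then true for each smash product $H\Z\wedge\dots\wedge H\Z\wedge\Gm$. The bar resolution of $\Gm$ as an $H\Z$-module now gives $\RHom(\Gm,\cO\otimes I)=0$.
\end{proof}

To treat regular schemes we use the following results. Here $p$ is a prime and $n$ is a power of $p$.
\begin{enumerate}
\item[(F1)] On rings $R$ with bounded $p$-power torsion, flat cohomology with coefficients in a finite locally free group of $p$-power order has three properties. If $R$ is $p$-complete, it is the derived limit of the cohomology of the $R/p^j$. Cohomology with supports in $\{p=0\}$ is unchanged by $p$-completion. It satisfies fpqc descent. See \cite[5.3.5, 5.4.4, 5.5.2]{CS}.
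\item[(F2)] For a quasisyntomic $p$-adic formal scheme $X$, one has $\Rlim_j\RG_{\fppf}(X/p^j,\mu_n)=\Z_p(1)(X)/n$. There are natural fibre sequences
\[\Z_p(1)(X)\to\mathcal N^{\ge1}\Delta_X\{1\}\to\Delta_X\{1\},\qquad \mathcal N^{\ge1}\Delta_X\{1\}\to\Delta_X\{1\}\to\RG(X,\cO),\]
where $\Delta_X$ is absolute prismatic cohomology \cite[\S5.5, \S\S7.4--7.5]{BL}.
\item[(F3)] A quasiregular semiperfectoid ring $R$ has an initial prism $\Delta_R$. If $X$ is the $p$-completion of an abelian scheme over $R$, then $H^*(\Delta_X)$ is the exterior algebra on the finite projective $\Delta_R$-module $H^1(\Delta_X)$, and this module is additive in $X$ \cite[\S4.5]{ALB}.
\end{enumerate}
Quasiregular semiperfectoid rings form a basis of the quasisyntomic site \cite[\S4]{BMS}.

\begin{lemma}\label{lem:bound}
There are positive integers $N_i$, for $i\ge2$, with the following property. For every prime $p$, every power $n$ of $p$, and every abelian scheme $A$ over a quasiregular semiperfectoid ring $R$, the integer $N_i$ kills the fppf group $\Ext^i_R(A[n],\Gm)$. If $R$ is a $W(\overline{\mathbb F}_p)$-algebra, then $N_i$ also kills $\Ext^i_R(\mu_n,\Gm)$.
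\end{lemma}

\begin{proof}
For a functor $F$ on formal schemes, write $\BD(F)$ for $\BD(r\mapsto F(\widehat A^{\,r}))$, where $\widehat A$ is the $p$-completion of $A$. We have
\begin{align*}
\RHom_R(A[n],\Gm)&=\Rlim_j\RHom_{R/p^j}(A[n],\Gm)\\
&=\Rlim_j\RHom_{R/p^j}(A,\mu_n)[1]=\BD(\Z_p(1))/n\,[1].
\end{align*}
Both sides of the first equality have cohomology killed by a power of $p$, so it can be checked modulo $p$. There it is (F1) for the schemes $A[n]^r$ with coefficients in $\mu_p$. In the second equality both sides are $\Rlim_j\RHom_{R/p^j}(A,\Gm)/n$. The third is (F2).

The twist $\{1\}$ is a tensor product with an invertible $\Delta_R$-module. So for $F=\Delta\{1\}$ and for $F=\cO$, the matrix $[2]$ acts on $H^tF(\widehat A^{\,r})$ by $2^t$, and $H^1$ is additive. By Lemma \ref{lem:weights}, for $i\ge2$ the group $H^i\BD(F)$ is killed by an integer that depends only on $i$. By the two fibre sequences, the same holds for $H^i\BD(\Z_p(1))$ when $i\ge3$. It then holds for $H^i(\BD(\Z_p(1))/n)$ when $i\ge3$. This proves the first statement.

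For the second, let $E$ be the canonical lift to $W(\overline{\mathbb F}_p)$ of an ordinary elliptic curve. Then $\mu_n$ is a direct summand of $E[n]$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $T=\Spec R$ is regular, then $C'(T)$ is negligible.
\end{lemma}

\begin{proof}
We may assume that $T$ is connected. We first show, following \cite{Breen1}, that $C'(T)\otimes\Q=0$. The schemes $G^r_T$ are regular, so $H^t(G^r_T,\Gm)$ is torsion for $t\ge2$ \cite[II, 1.4]{Brauer}. After tensoring with $\Q$, the rows $t=0,1$ of \eqref{eq:BD} are as follows.
\begin{itemize}
\item For $\Ga$, both come from constant functors.
\item For $\Gm$, they come from constant functors and from the additive functor of characters.
\item For $A$, the units are constant. By the theorem of the cube, $\Pic(A_T^r)\otimes\Q$ is the sum of a constant functor, the additive functor $A^\vee(T)^r\otimes\Q$, and a functor on which $[2]$ acts by $4$.
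\end{itemize}
By Lemma \ref{lem:weights}, in each case $\RHom_T(G,\Gm)\otimes\Q=G^\vee(T)\otimes\Q$. On the small \'etale site of $T$, the sheaf $\hGa$ is zero. The sheaves $\Z$ and $A^\vee$ are direct images from the generic point; for $A^\vee$ see \cite[8.4, Corollary 6]{BLR}. Their higher cohomology is therefore torsion. Hence $C'(T)\otimes\Q=0$. For $\Ga$ the complex $C'(T)$ is rational, so it is zero.

Now let $G$ be $A$ or $\Gm$, and let $n$ be a power of a prime $p$. For an $R$-algebra $R'$ put
\[\Omega(R')=\cone\bigl(\RG_{\fppf}(R',G[n]^D)\to\RHom_{R'}(G[n],\Gm)\bigr),\]
so that $C'(T)/n=\Omega(R)$. This complex lies in degrees at least $2$, because the fppf sheaf $\underline{\Ext}^1(G[n],\Gm)$ is zero \cite[VIII, 3.3.1]{SGA7}. Reducing modulo $p$ as in Lemma \ref{lem:bound} shows that $\Omega$ has the three properties in (F1). It vanishes when $p$ is invertible, since $G[n]$ is then locally a sum of copies of $\Z/n$. Consequently $\Omega(R)=\Omega(\widehat R)$, where $\widehat R$ is the $p$-completion. The ring $\widehat R$ is regular, hence quasisyntomic, and $\Omega$ satisfies descent on its quasisyntomic site.

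Classes in $H^i_{\fppf}(-,G[n]^D)$ with $i>0$ vanish locally on that site. Indeed, torsors are finite syntomic covers, and classes of higher degree vanish \'etale locally by B\'egueri's resolution. By Lemma \ref{lem:bound}, the $i$th cohomology sheaf of $\Omega$ is therefore killed by $N_i$. It follows that $N_2\cdots N_i$ kills $H^i(C'(T)/n)$.

This integer depends neither on $p$ nor on $n$, so the conclusion holds for every $n\geq1$. The $n$-torsion of $H^{i+1}C'(T)$ is a quotient of $H^i(C'(T)/n)$. Since $H^{i+1}C'(T)$ is a torsion group, it is killed by $N_2\cdots N_i$.
\end{proof}

\subsection{Extensions with Traces}

\begin{theorem}\label{thm:smooth}
The complex $C$ is rational and nil-invariant, and it vanishes on regular schemes.
\end{theorem}

\begin{proof}
For $\Ga$, rationality is clear. Let $G$ be $A$ or $\Gm$. By Proposition \ref{prop:flat} and Theorem \ref{thm:finite},
\[(D^{\et}G)/n=D^{\et}(G[n])=\RG_{\fppf}(-,G[n]^D).\]
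On the other hand, $(G^\vee)^{\et}/n$ is $\RG_{\fppf}(-,A^\vee[n])$ or $\RG_{\fppf}(-,\Z/n)$. A map between complexes of this form is determined by its effect on $H^0$. Here that effect is the classical isomorphism $A^\vee[n]\simeq A[n]^D$ or $\Z/n\simeq\mu_n^D$. So $C/n=0$ for all $n$, and $C$ is rational.

Consequently $C=\RHom_\Z(\Q,C)$. Lemma \ref{lem:rational}, applied to the rational complex with traces $\RHom_\Z(\Q,\Gm^{\et})$, then gives
\[C=\RHom_\Z(\Q,C').\]
The functor $\RHom_\Z(\Q,-)$ kills negligible complexes. The remaining assertions follow from Lemmas \ref{lem:nil} and \ref{lem:regular} and Zariski descent.
\end{proof}

A torus splits \'etale locally, so this proves the second part of Theorem \ref{thm:intro1}.

\section{Cartier Duality}\label{sec:main}

It remains to show that the complex $C$ disappears in the pro-eh topology, and that the change of topology creates no new error.

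\subsection{Passage to the Pro-eh Topology}

\begin{lemma}\label{lem:criterion}
Let $N$ be a nil-invariant presheaf of $\Q$-vector spaces with traces that vanishes on regular schemes. Then its pro-eh sheafification is zero.
\end{lemma}

\begin{proof}
Let $R=V\times_LB$ be a $\pe$-point. By nil-invariance, $N(R)=N(V)$. Let $\overline V$ be the integral closure of $V$ in an algebraic closure of $L$. It is a filtered union of finite free $V$-algebras. Pullback along a finite locally free map, followed by the trace along its norm, is multiplication by the degree. Hence $N(V)\to N(\overline V)$ is injective.

By Gabber's local uniformization theorem \cite[VII, 1.1]{ILO}, every $T\in\ES$ has an $h$-cover by regular affine schemes of finite type over $T$. Since $\overline V$ is a valuation ring with algebraically closed fraction field, every map $\Spec\overline V\to T$ lifts to such a cover \cite{GL}. So $N(\overline V)=0$.
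\end{proof}

The complex $\Gm^{\pe}$ is controlled by weight one motivic cohomology. Extending work of Elmanto and Morrow \cite{EM}, Bouis constructs Nisnevich sheaves of complexes $\Z(i)^{\mot}$ that commute with filtered colimits of rings. They come with a map $c:\RG_{\Nis}(-,\Gm)\to\Z(1)^{\mot}[1]$ and have the following properties.
\begin{enumerate}
\item[(M1)] The map $c$ is an isomorphism in degrees at most $2$. On noetherian schemes it identifies its target with the pro-cdh sheafification of its source \cite[\S2.1, Theorems 3.23 and 3.32]{Bouis2}.
\item[(M2)] Rational nonconnective $K$-theory splits naturally as $\bigoplus_i\Q(i)^{\mot}[2i]$ \cite[\S4]{Bouis1}.
\item[(M3)] The cone of $\Z(1)^{\mot}/p\to\RG_{\fppf}(-,\mu_p)$ is a cdh sheaf \cite[Theorem 5.10]{Bouis1}.
\end{enumerate}

\begin{proposition}\label{prop:Lambda}
The cone $\Lambda$ of $\Gm^{\et}\to\Gm^{\pe}$ is rational and nil-invariant. It lies in degrees at least $2$ and vanishes on regular schemes.
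\end{proposition}

\begin{proof}
Let $\Lambda'$ be the cone of the map from $\Gm^{\et}$ to its pro-cdh sheafification. Every cdh sheaf is a pro-cdh sheaf. By (M1) and (M3), the complex $\Gm^{\et}/p=\RG_{\fppf}(-,\mu_p)[1]$ therefore satisfies pro-cdh descent. Hence $\Lambda'$ is rational.

The cone $\Theta$ of $\RG_{\Nis}(-,\Gm)\to\Gm^{\et}$ is nil-invariant and has torsion cohomology. Its pro-cdh and cdh sheafifications agree, because both have stalk $\Theta(V)$ at $V\times_LB$. They have torsion cohomology, since cdh cohomology commutes with filtered colimits. It follows that
\[\Lambda'=\Lambda'\otimes\Q=\cone(c)\otimes\Q.\]
Rational $K$-theory satisfies \'etale descent \cite[\S11]{TT}, and so does $\RG_{\Nis}(-,\Gm)\otimes\Q=\Gm^{\et}\otimes\Q$. By (M2), the same holds for $\Lambda'$. The pro-cdh sheafification of $\Gm^{\et}$ thus satisfies \'etale descent, and $\Lambda=\Lambda'$.

Let $R$ be a henselian local ring. By (M1) and (M2), the group $H^j\Lambda(R)$ is zero for $j\le1$, and for $j\ge2$ it is a natural direct summand of $K_{1-j}(R)\otimes\Q$. Negative $K$-groups of rings are nil-invariant and vanish for regular rings. The proposition follows by Nisnevich descent.
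\end{proof}

\subsection{Main Theorem}
For finite $G$, the object $\ob G$ was defined in Section \ref{sec:finite}. For the other elementary groups put $\ob G=G^{\pe}$. A lattice or a formal vector group is given the traces it has as $\underline{\Hom}_{\tr}(H,\Gm)$, where $H$ is the dual torus or vector group. Let $\cP(S)$ be the thick subcategory generated by the $\ob G$ in the derived category of presheaves with traces.

\begin{theorem}\label{thm:main}
The objects of $\cP(S)$ satisfy pro-eh descent. One has $D\ob A=\ob{A^\vee}[-1]$ for an abelian scheme $A$, and $D\ob G=\ob{G^D}$ for every other elementary group $G$. For every $K\in\cP(S)$, the map $K\to DDK$ is an isomorphism.
\end{theorem}

\begin{proof}
It suffices to treat the generators. We use the fibre sequence
\begin{equation}\label{eq:compare}
D^{\et}K\to DK\to\iRHom_{\tr}(K,\Lambda).
\end{equation}

\emph{Finite groups.} Since $\Lambda$ is rational, the last term of \eqref{eq:compare} vanishes when $K$ is a presheaf killed by a positive integer. Theorem \ref{thm:finite} thus gives $DG=\ob{G^D}$. In particular $\ob{G^D}$ satisfies pro-eh descent, and so does $\ob G$.

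The presheaf cokernel in B\'egueri's resolution of $G$ is killed by any integer that kills $G$. By Proposition \ref{prop:flat} and \eqref{eq:compare}, the functor $D$ kills it. Hence $D\ob G=DG=\ob{G^D}$, and $DD\ob G=\ob G$. The biduality map is an endomorphism of $\RG_{\fppf}(-,G)$ that induces classical Cartier biduality on $H^0$. So it is an isomorphism.

\emph{The duals of $A$, $\Gm$ and $\Ga$.} Let $G$ be one of these groups. By Lemma \ref{lem:rational},
\[\iRHom_{\tr}(G,\Lambda)(T)=\BD\bigl(r\mapsto\Lambda(G^r\times T)\bigr).\]
Since $G$ is smooth, Proposition \ref{prop:Lambda} shows that this complex is rational, nil-invariant and zero for regular $T$. The complex $C$ has the same properties by Theorem \ref{thm:smooth}. Both have traces, so Lemma \ref{lem:criterion} applies to their cohomology presheaves. Thus $G^\vee\to DG$ is a pro-eh local quasi-isomorphism. Its target satisfies pro-eh descent, and therefore
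\begin{equation}\label{eq:dual}
D\ob G=(G^\vee)^{\pe}.
\end{equation}

\emph{Biduality for these groups.} Consider the pairing $G\otimes G^\vee\to\Gm^{\et}$. One of its two adjoints gives \eqref{eq:dual}. If the other gives an isomorphism $\ob G\to D(G^\vee)$, then biduality holds for both $\ob G$ and $(G^\vee)^{\pe}$. We check this in each case.

For $\Gm$ we have $G^\vee=\Ztr(S)$, and the assertion is clear.

For $\Ga$, Lemma \ref{lem:characters} identifies $\hGa$ with the direct summand $\ker(\Ztr(S[\epsilon])\to\Ztr(S))$. Therefore $D\hGa(T)$ is the fibre of $\Gm^{\pe}(T[\epsilon])\to\Gm^{\pe}(T)$. As $\Lambda$ is nil-invariant, this fibre is $\RG(T,\cO)$. So the adjoint induces an isomorphism $\Ga^{\et}\to D\hGa$, and in particular $\Ga^{\et}=\ob\Ga$.

For $A$, the other adjoint is a map $A\to D^{\et}(A^\vee)[1]$. It is determined by the homomorphism $A\to A^{\vee\vee}$ that it induces on $H^0$. That homomorphism classifies the line bundle obtained by restricting the pairing along $\Ztr(A\times A^\vee)\to A\otimes A^\vee$. By the Barsotti--Weil formula this is the Poincar\'e bundle, up to sign. So the homomorphism is an isomorphism, and we conclude by \eqref{eq:dual} for $A^\vee$.

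Finally, the pairing of a torus with its character lattice is \'etale locally a sum of copies of the pairing for $\Gm$. Likewise, the pairing for a vector group is locally a sum of copies of the one for $\Ga$. The formation of $D$ commutes with restriction, so these cases follow.
\end{proof}

\begin{remark}
Sheafification does not change the sections of an elementary group: $H^0\ob G=G$. This is clear for finite groups and for $\Ga$, and it holds for $\Gm$ because $\Lambda$ lies in degrees at least $2$. For the same reason $D^{\et}G\to DG$ is an isomorphism in degrees at most $1$, and \eqref{eq:dual} gives the other cases.
\end{remark}

For $n\ge0$, let $\cP_n(S)$ be the closure under extensions of the objects $\ob G[i]$, where $0\le i\le n-1$ if $G$ is an abelian scheme and $0\le i\le n$ for the other elementary groups. An object $K$ of $\cP_n(S)$ has the underlying Picard $n$-stack $T\mapsto\tau^{\le0}K(T)$. The category $\cP_1(S)$ contains Deligne's 1-motives.

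\begin{corollary}\label{cor:stacks}
For every $n$, the functor $K\mapsto\iRHom_{\tr}(K,\ob\Gm[n])$ is an anti-equivalence of $\cP_n(S)$ with itself, and its square is isomorphic to the identity.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it sends $\ob A[i]$ to $\ob{A^\vee}[n-1-i]$ and the other generators $\ob G[i]$ to $\ob{G^D}[n-i]$.
\end{proof}

As a second consequence, cohomology with coefficients in $\Gm$, together with its traces, determines cohomology with all coefficients in $\cP(S)$. This is a version in all degrees of Raynaud's description of torsors under a finite group by maps from its dual to the Picard functor \cite[6.2.1]{Raynaud}.

\begin{corollary}
Let $f:X\to S$ be in $\ES$, and write $Rf_*K$ for $T\mapsto K(X\times T)$. For every $K\in\cP(S)$,
\[Rf_*K\simeq\iRHom_{\tr}(DK,Rf_*\ob\Gm).\]
\end{corollary}

\begin{proof}
Since $K=DDK$, both sides are $D(\Ztr(X)\otimes DK)$.
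\end{proof}

\begin{remark}
Traces are a structure and not a property. Breen's extension of $\alpha_2$ admits no compatible traces, by Theorem \ref{thm:intro1}. Our results do not cover unipotent groups of positive dimension when $S$ is not a $\Q$-scheme.
\end{remark}

\appendix
\section{Appendix}

We prove Proposition \ref{prop:flat}. The difficulty is that the symmetric powers of a finite flat cover are not flat. They do, however, remain split as maps of modules.

\begin{lemma}\label{lem:descent}
Let $U\to Y$ be a finite locally free surjection of admissible schemes, with \v Cech nerve $U_\bullet$. Let $\Pi\subset\mathfrak S_d$, and write $\Phi Y=Y^d/\Pi$. Then
\[\RG_{\et}(\Phi Y,\Gm)\simeq\Tot\RG_{\et}(\Phi U_\bullet,\Gm).\]
\end{lemma}

\begin{proof}
The maps $\Phi U_m\to\Phi Y$ are finite, so we may check the statement on the \'etale stalks of $\Phi Y$. We may assume that $S$, $Y=\Spec B$ and $U_m=\Spec B^m$ are affine. For a $B$-module $N$ that is flat over $S$, put $\Phi N=(N^{\otimes d})^\Pi$, with tensor products over $S$. This is a $\Phi B$-module. For a $\Phi B$-algebra $R$, put $R^m=\Phi B^m\otimes_{\Phi B}R$. We must show that
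\begin{equation}\label{eq:units}
1\to R^\times\to(R^0)^\times\to(R^1)^\times\to\cdots
\end{equation}
is exact when $R$ is a strict henselization of $\Phi B$.

\medskip
\noindent\textbf{Step 1: The additive complex.}
The map $B\to B^0$ has a $B$-linear retraction. This gives a $B$-linear extra codegeneracy on $B\to B^\bullet$. Applying the functor $\Phi$ and tensoring with $R$, we obtain an $R$-linear extra codegeneracy on $R\to R^\bullet$. So the additive analogue of \eqref{eq:units} is exact for every $R$.

\medskip
\noindent\textbf{Step 2: Reduction to an algebraically closed field.}
Let $R$ be a strict henselization, with maximal ideal $\mathfrak n$ and residue field $\kappa$. It is excellent. By Artin approximation \cite{Popescu}, a cocycle in \eqref{eq:units} is a coboundary if it becomes one over the completion of $R$.

The complex for the completion is the limit of the complexes for the rings $R/\mathfrak n^i$, with surjective transition maps. The successive kernels are the augmented complexes $\mathfrak n^iR^\bullet/\mathfrak n^{i+1}R^\bullet$, which are exact by Step 1. We may therefore replace $R$ by $\kappa$.

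Now \eqref{eq:units} is the complex of $\kappa$-points of a complex of smooth affine groups. Its complex of Lie algebras is exact by Step 1. By Lemma \ref{lem:smooth}, each group maps smoothly to the cocycles of the next. Since $\kappa$ is separably closed, it suffices to prove exactness on $\overline\kappa$-points. After a base change, we may assume that $S=\Spec\kappa$ with $\kappa$ algebraically closed, and that $R=\Phi B/\mathfrak m=\kappa$ for a maximal ideal $\mathfrak m$.

\medskip
\noindent\textbf{Step 3: A filtration.}
The ideal $\mathfrak m$ is the image of a point $(y_1,\dots,y_d)$ of $Y^d$. Let $I\subset B$ be the ideal of the reduced subscheme $\{y_1,\dots,y_d\}$. Let $J\subset B^{\otimes d}$ be generated by the $d$ copies of $I$. Filter $\Phi B^m$ by its intersections with the ideals $J^r(B^m)^{\otimes d}$, and let $\mathrm{Fil}^rR^m$ be the image filtration. Filter $R$ in the same way, so that $\mathrm{Fil}^1R=0$. These filtrations are multiplicative. The cosimplicial maps and the extra codegeneracy preserve them, because they are restrictions of $B^{\otimes d}$-linear maps.

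The filtration on each $R^m$ is finite. Indeed, the zero set of $\mathfrak mB^{\otimes d}$ is the orbit of $(y_1,\dots,y_d)$, so this ideal contains a power of $J$. The Artin--Rees lemma, for the finite $\Phi B$-modules $\Phi B^m\subset(B^m)^{\otimes d}$, then gives $\mathrm{Fil}^rR^m=0$ for large $r$.

The complex $1+\mathrm{Fil}^1R^\bullet$ has graded pieces $\mathrm{gr}^rR^\bullet$ with $r\ge1$. These are acyclic because of the extra codegeneracy, so this complex is acyclic. It remains to treat the units of
\[R^\bullet/\mathrm{Fil}^1=\Phi(B^\bullet/IB^\bullet)\otimes_{\Phi(B/I)}\kappa .\]
The points $y_i$ lift to $U(\kappa)$, so $B/I\to B^0/IB^0$ has a retraction that is a ring homomorphism. The resulting extra codegeneracy on $\kappa\to R^\bullet/\mathrm{Fil}^1$ consists of ring homomorphisms. It therefore contracts the complex of units.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
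The \v Cech nerve $U_\bullet$ of $G\to G''$ is a simplicial admissible group scheme, with $U_m=G\times G'^{\,m}$. Its normalized complex is $[G'\to G]$. Let $T\in\ES$. We apply Lemma \ref{lem:descent}, over the base $T$, to every summand of $M^kG''$. Together with \eqref{eq:bar}, this gives
\[
D^{\et}G''(T)=\Tot_k\Tot_m\RG_{\et}(M^kU_m\times T,\Gm)=\Tot_mD^{\et}U_m(T)=D^{\et}[G'\to G](T).\qedhere
\]
\end{proof}

\end{document}
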